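\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\OP}{\mathcal{OP}}
\newcommand{\SP}{\mathcal{SP}}
\newcommand{\Rz}{R_{\Z}(\G)}
\newcommand{\aff}{\widehat{\mathfrak g}[-1]}
\newcommand{\tor}{\widehat{\widehat{\mathfrak g}}[-1]}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title[Spin characters without counting split classes]
{Spin characters and twisted vertex representations without
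counting split classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jing and Wang realized the basic representations of the twisted affine
and toroidal algebras of ADE type on the spin characters of
hyperoctahedral wreath products, and determined those characters.
We give short, self-contained proofs of both results. A Clifford
algebra acting on a space of intertwiners forces equality in the
Cauchy--Schwarz inequality, and this gives the irreducible characters,
their normalization and their types at once. The classification of
split conjugacy classes is no longer needed and becomes a corollary.
\end{abstract}

\maketitle

\section*{Introduction}

Schur \cite{Sc} expressed the spin characters of the symmetric groups
through his $Q$-functions. Sergeev \cite{Sg} and J\'ozefiak \cite{Jo}
did the same for a double cover of the hyperoctahedral group, and Jing
\cite{J} recast Schur's theory in terms of the twisted vertex operators
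of \cite{LW, FLM}. Building on the wreath product form of the McKay
correspondence \cite{W, FJW1, FJW2}, Jing and Wang \cite{JW} studied a
double cover $G_n=\widetilde H\G_n$ of $(\G\times\Z_2)\wr S_n$ for a
finite group $\G$. Their main result has two parts. For
$\G\subset SL_2(\C)$, induction and restriction of spin characters give
the vertex representations of the twisted toroidal and affine algebras
\cite[Theorems 4.4 and 4.5]{JW}. For arbitrary $\G$, the same
construction gives the character table of the spin supermodules of
$G_n$ \cite[Theorem 5.2]{JW}.

Our purpose is to prove both parts by a shorter route. The treatments
in \cite{Jo, FJW2, JW, WW} begin by classifying the split conjugacy
classes, a case analysis going back to Schur and Read \cite{R}. From it
one counts the irreducible supermodules of each of the two types $M$
and $Q$. Some input of this kind is called for, because the normalized
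$Q$-functions have squared norm $1$ or $2$, and the value $2$ does not
distinguish a character of type $Q$ from a sum or difference of two of
type $M$. In \cite{JW} the passage to vertex operators also goes through
a Hopf algebra structure and a super Mackey theorem, and the proof of
the character theorem is referred to \cite{FJW2}. Later work such as
\cite{HJ, KR} takes these character theorems as its starting point.

We replace the classification and the count by one inequality. Let
$\chi$ be the character of an irreducible spin supermodule, so that
$\ip\chi\chi=2^\delta$ with $\delta\in\{0,1\}$. Let $\la$ be strict,
with $l$ parts. A Clifford algebra action shows that $\ip{Q_\la}\chi$ is
divisible by $2^{\lceil(l+\delta)/2\rceil}$. If this integer is not
zero, then
\[
 2^{\lceil(l+\delta)/2\rceil}\le|\ip{Q_\la}\chi|
 \le\|Q_\la\|\,\|\chi\|=2^{(l+\delta)/2}.
\]
Hence $\delta\equiv l \pmod 2$ and
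$\chi=\pm2^{-\lfloor l/2\rfloor}Q_\la$. About conjugacy in $G_n$ we then
need only one short lemma on even elements. That lemma and Frobenius
reciprocity also identify the Fock space, with no Hopf algebra, Mackey
theorem or classification of simple superalgebras.

Several ingredients are classical, and we prove them only for
completeness. The residue computation in Lemma~\ref{L:bracket} is the
standard one of \cite{FLM, J}, so for the vertex representations the
saving lies on the side of the finite groups.
Proposition~\ref{P:fock} adapts the usual treatment of the
characteristic map \cite{M, Jo}. The identities of Lemma~\ref{L:Q} are
Schur's, and the fermionic proof of orthogonality is that of \cite{J}.
The Clifford action in Lemma~\ref{L:div} is the counterpart of the
familiar one on weight spaces of the queer Lie superalgebra
(cf.~\cite{Sg}), and is related to the graded tensor products of
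\cite{HH}. We are not aware of an earlier use of it in the inequality
above. Beyond ordinary character theory, we quote the conjugacy classes
of ordinary wreath products and the fact that a complex Clifford algebra
on $2s$ generators is a matrix algebra of size $2^s$. To formulate the
Lie-theoretic results we also quote McKay's observation and the lattice
presentation of a simple Lie algebra. Remarks~\ref{R:misprint} and
\ref{R:reading} record where the printed statements of \cite{JW} need a
correction or a convention.

Sect.~\ref{S:conj} contains the lemma on conjugacy. In
Sect.~\ref{S:super} we introduce the space of spin characters, and in
Sect.~\ref{S:fock} we show that it is a Fock space. The vertex
representations are obtained in Sect.~\ref{S:vertex}
(Theorems~\ref{T:tor} and \ref{T:aff}), and the character table in
Sect.~\ref{S:char} (Theorem~\ref{T:main}).

\section{The groups $G_n$ and their even classes}\label{S:conj}

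This section fixes notation and locates the even classes on which a
spin character can be nonzero.

\subsection{Partition-valued functions}
Let $\G$ be a finite group, $\G_*$ its set of conjugacy classes, and
$\G^*=\{\g_0,\dots,\g_r\}$ its set of irreducible characters, with
$\g_0$ trivial. Write $\zeta_c$ for the centralizer order of $c\in\G_*$,
and $R(\G)\supset\Rz$ for the class functions and the virtual
characters. On any finite group $G$ we use the form
$\ip fg=|G|^{-1}\sum_xf(x^{-1})g(x)$.

A family $\rho=(\rho(x))_{x\in X}$ of partitions has total size
$\|\rho\|$ and total number of parts $l(\rho)$. Among the families of
size $n$, those with all parts odd form $\OP_n(X)$, and those in which
each $\rho(x)$ has distinct parts form $\SP_n(X)$. Euler's identity
$\prod_k(1+t^k)=\prod_{k\ \mathrm{odd}}(1-t^k)^{-1}$ gives
\begin{equation}\label{E:euler}
 |\SP_n(\G^*)|=|\OP_n(\G_*)|.
\end{equation}
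We write $\rho\cup\mu$ for the union of parts. We write $\rho>\la$ if
$\rho\ne\la$ and each $\rho(x)$ has the same size as $\la(x)$ and
dominates it. In that case $l(\rho)\le l(\la)$.

The \emph{type} of an element of $\G_n=\G\wr S_n$ is the family $\rho$
on $\G_*$ in which $\rho(c)$ lists the lengths of the cycles with cycle
product in $c$. Types classify the conjugacy classes of $\G_n$, and the
centralizer order is
\[
 Z_\rho=\prod_{k,c}(k\zeta_c)^{m_k(c)}\,m_k(c)!\,,
\]
where $m_k(c)$ is the multiplicity of $k$ in $\rho(c)$
\cite[Ch.~I, App.~B]{M}. The inverse element has type $\bar\rho$, where
$\bar\rho(c)=\rho(c^{-1})$.

\subsection{Even conjugacy classes}
Let $\Pi_n$ be generated by $b_1,\dots,b_n$ and a central involution
$z$, with $b_i^2=z$ and $b_ib_j=zb_jb_i$ for $i\ne j$. Put
\[
 G_n=(\G^n\times\Pi_n)\rtimes S_n,\qquad
 G_n/\langle z\rangle=(\G\times\Z_2)\wr S_n,
\]
where $S_n$ permutes the indices. We grade $G_n$ by declaring the $b_i$
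odd, and $z$ and $\G_n$ even. Splitting $x\in G_n$ along the cycles of
its permutation, fixed points included, gives $x=x_1\cdots x_l$ up to a
power of $z$. Two odd factors commute up to $z$, and any other two
factors commute. If $s$ is a cycle with support $B$ and $b_B$ is the
product of the $b_i$ with $i\in B$, then
\begin{equation}\label{E:cycle}
 s\,b_B\,s^{-1}=z^{|B|-1}b_B.
\end{equation}

For $\rho\in\OP_n(\G_*)$ let $D_\rho$ be the class of $G_n$ containing
the elements of $\G_n$ of type $\rho$. The images of the $D_\rho$ in
$G_n/\langle z\rangle$ are distinct classes, with centralizer orders
$2^{l(\rho)}Z_\rho$.

\begin{lemma}\label{L:even}
An even element $x\in G_n$ that is not conjugate to $zx$ lies in
$D_\rho\cup zD_\rho$ for some $\rho\in\OP_n(\G_*)$.
\end{lemma}

\begin{proof}
If a factor $x_j$ were odd, the product of the others would be odd, and
$x_jxx_j^{-1}=zx$. So every cycle product has trivial $\Z_2$-component,
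and up to conjugation and a factor $z$ we may take $x\in\G_n$. If a
cycle of $x$ had a support $B$ of even size, then $b_B^{-1}xb_B=zx$ by
\eqref{E:cycle}.
\end{proof}

\section{Spin supermodules over $G_n$}\label{S:super}

In this section we describe the space that contains the spin
characters, and the operations on it.

\subsection{Supermodules}
A \emph{spin supermodule} is a finite-dimensional $\Z_2$-graded complex
$G_n$-module on which $z=-1$ and each group element acts with its own
parity. Its character, the ordinary trace, lies in
\[
 R_n=\{\text{class functions }f:\ f(zx)=-f(x),\
        f(x)=0\text{ for odd }x\}.
\]
By $\Hom$ we always mean ordinary module maps. This space is
$\Z_2$-graded, and its dimension is the inner product of the characters.

Supermodules are completely reducible, by averaging. A nonzero
homogeneous map between irreducible ones is invertible, so distinct
irreducible characters are orthogonal. For the same reason the even
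endomorphisms of an irreducible supermodule $V$ are scalars, and any two
odd ones are proportional. Thus its character satisfies
\[
 \ip\chi\chi=2^\delta,\qquad \delta\in\{0,1\}.
\]
One says that $V$ has \emph{type $M$} if $\delta=0$ and \emph{type $Q$}
if $\delta=1$. In the second case $V$ has an odd endomorphism $J$ with
$J^2=1$.

\subsection{Basic spin supermodules}
Let $L_n=\C[\Pi_n]/(1+z)$ be the Clifford algebra, on which $\Pi_n$ acts
by left multiplication and $S_n$ by automorphisms. If $U$ is a
$\G$-module with character $\al$, then $U^{\otimes n}\otimes L_n$ is a
spin supermodule. Its character $\chi_n(\al)$ takes on $D_\rho$ the
value
\begin{equation}\label{E:basic}
 \chi_n(\al)(\rho)=\prod_{c\in\G_*}\bigl(2\al(c)\bigr)^{l(\rho(c))}.
\end{equation}
Indeed, the trace on $U^{\otimes n}$ is $\prod_c\al(c)^{l(\rho(c))}$. A
monomial $b_I$ contributes to the trace on $L_n$ only when $I$ is a
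union of cycles, and then it contributes $1$ by \eqref{E:cycle}.

Since $\chi_n(\g_0)$ is nonzero on $D_\rho$, we have
$D_\rho\ne zD_\rho$. By Lemma~\ref{L:even}, evaluation on the $D_\rho$
therefore identifies $R_n$ with the space of all functions on
$\OP_n(\G_*)$, and
\begin{equation}\label{E:form}
 \ip fg=\sum_{\rho\in\OP_n(\G_*)}
 \frac{f(\bar\rho)\,g(\rho)}{2^{l(\rho)}Z_\rho}.
\end{equation}
In particular \eqref{E:basic} defines $\chi_n(\al)\in R_n$ for every
$\al\in R(\G)$. We put $R=\bigoplus_{n\ge0}R_n$, an orthogonal sum. The
form on $R$ is nondegenerate.

\subsection{Induction, restriction and weights}
Embed $G_m$ and $G_n$ in $G_{m+n}$ on the first $m$ and the last $n$
indices. Even elements of either subgroup commute with the other
subgroup. For $f\in R_m$ and $g\in R_n$, the rule
$(f\boxtimes g)(xy)=f(x)g(y)$ defines a class function on $G_mG_n$. For
characters of supermodules it is the character of the graded tensor
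product. For $h\in R_{m+n}$ put
\[
 fg=\Ind_{G_mG_n}^{G_{m+n}}(f\boxtimes g),\qquad
 (f^\perp h)(y)=\frac1{|G_m|}\sum_{x\in G_m}f(x^{-1})h(xy).
\]
So $f^\perp:R_{m+n}\to R_n$ restricts and then pairs with $f$; it is
zero in degrees below $m$. Frobenius reciprocity reads
\begin{equation}\label{E:frob}
 \ip{fg}h=\ip g{f^\perp h}.
\end{equation}

Fix $\xi\in\Rz$ with $\xi(c)=\xi(c^{-1})$, and put
$f^\xi(\rho)=f(\rho)\prod_c\xi(c)^{l(\rho(c))}$ for $f\in R$. The
\emph{weighted forms} are $\ip\al\be_\xi=\ip{\xi\al}\be$ on $R(\G)$ and
$\ip fg_\xi=\ip{f^\xi}g$ on $R$. Restricting and pairing with $f$ under
the weighted form is then the operator $(f^\xi)^\perp$.

\section{The space $R$ as a Fock space}\label{S:fock}

Here we define the group-theoretic operators of \cite{JW} and compute
them by evaluation on classes.

\subsection{The operators}
Let $\sigma_\rho\in R$ have the value $Z_\rho$ at $\rho$ and $0$ at all
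other types. Write $\sigma_k(c)$ for $\sigma_\rho$ when $\rho$ consists
of one odd part $k$ placed at $c$, and put
$\sigma_k(\al)=\sum_c\zeta_c^{-1}\al(c)\sigma_k(c)$. Clearly
$\sigma_k(\al)^\xi=\sigma_k(\xi\al)$ and
$\chi_n(\al)^\xi=\chi_n(\xi\al)$. Identify an element of $R$ with the
operator of multiplication by it. For odd $k>0$ define
\begin{align*}
 a_{-k}(\al)&=\sigma_k(\al),& a_k(\al)&=\sigma_k(\xi\al)^\perp,\\
 H_+(\al,u)&=\sum_{n\ge0}\chi_n(\al)u^n,&
 H_-(\al,u)&=\sum_{n\ge0}\chi_n(\xi\al)^\perp u^{-n}.
\end{align*}
We set $a_k(\al)=0$ for even $k$.

\subsection{The characteristic map}

\begin{proposition}\label{P:fock}
$R$ is the polynomial algebra on the $\sigma_k(\g)$, with $k>0$ odd and
$\g\in\G^*$. For odd $k>0$, the operator $a_k(\al)$ is the derivation
sending $\sigma_j(\be)$ to $\frac k2\delta_{jk}\ip\al\be_\xi$. Hence,
for all odd $j,k$,
\begin{equation}\label{E:heis}
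 [a_k(\al),a_j(\be)]=\tfrac k2\,\delta_{k,-j}\ip\al\be_\xi.
\end{equation}
Moreover,
\begin{equation}\label{E:exp}
 H_\pm(\al,u)=\exp\Bigl(\sum_{k>0}\frac2k\,
 a_{\mp k}(\al)u^{\pm k}\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{E:form} we have
\begin{equation}\label{E:eval}
 \ip{\sigma_{\bar\rho}}h=2^{-l(\rho)}h(\rho),\qquad
 (\sigma_{\bar\rho}^\perp h)(\mu)=2^{-l(\rho)}h(\rho\cup\mu).
\end{equation}
So, by \eqref{E:frob}, $\sigma_{\bar\rho}\sigma_{\bar\mu}$ and
$\sigma_{\bar\rho\cup\bar\mu}$ have the same pairing with every $h$, and
are equal. Thus $R$ is the polynomial algebra on the $\sigma_k(c)$, and
the $\sigma_k(\g)$ arise by an invertible linear change of variables.

The second formula in \eqref{E:eval} and the expression for $Z_\rho$
give
$\sigma_k(c^{-1})^\perp=\frac12k\zeta_c\,\partial/\partial\sigma_k(c)$.
So $\sigma_k(\al)^\perp$ is the derivation sending $\sigma_j(\be)$ to
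$\frac k2\delta_{jk}\ip\al\be$. Now replace $\al$ by $\xi\al$.

Finally, expanding \eqref{E:basic} in the basis $\sigma_\rho$ gives
\[
 H_+(\al,u)=\prod_{k\ \mathrm{odd}}\ \prod_c\ \sum_{m\ge0}\frac1{m!}
 \Bigl(\frac{2\al(c)\sigma_k(c)u^k}{k\zeta_c}\Bigr)^m,
\]
which is \eqref{E:exp} for $H_+$. The formula for $H_-$ follows, since
$f\mapsto f^\perp$ is an algebra homomorphism by \eqref{E:frob}.
\end{proof}

The characteristic map is this identification of $R$ with the symmetric
algebra on the $a_{-k}(\g)$. We leave it out of the notation.

\section{Vertex representations}\label{S:vertex}

In this section one commutator lemma yields the toroidal and the affine
relations. The same lemma will give the fermions of
Sect.~\ref{S:char}.

\subsection{Twisted vertex operators}
For $\al\in\Rz$ put
\[
 Y(\al,u)=H_+(\al,u)H_-(\al,-u)=\sum_{n\in\Z}Y_n(\al)u^{-n}.
\]
Then $Y_0(\al)1=1$, and $Y_n(\al)1=0$ for $n>0$. Let $m=\ip\al\be_\xi$.
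From \eqref{E:heis} and \eqref{E:exp} we get, for odd $k$,
\begin{gather}
 Y_n(-\al)=(-1)^nY_n(\al),\qquad
 [a_k(\al),Y_n(\be)]=m\,Y_{n+k}(\be),\label{E:aY}\\
 H_-(\al,-u)H_+(\be,v)=\Bigl(\frac{1-v/u}{1+v/u}\Bigr)^{m}
 H_+(\be,v)H_-(\al,-u).\label{E:swap}
\end{gather}
For \eqref{E:swap}, note that the commutator of the two exponents is the
scalar series $-2m\sum_{k>0\ \mathrm{odd}}(v/u)^k/k$.

\begin{lemma}\label{L:bracket}
Let $\al,\be\in\Rz$ and $m=\ip\al\be_\xi$. Put
\[
 B_{n,n'}=Y_n(\al)Y_{n'}(\be)-(-1)^mY_{n'}(\be)Y_n(\al)
\]
and $B=\sum B_{n,n'}u^{-n}v^{-n'}$.
\begin{enumerate}
\item[(a)] $(u+v)^mB=0$ if $m\ge0$, and $(u-v)^{-m}B=0$ if $m<0$.
\item[(b)] If $m=-1$, then $B_{n,n'}=2Y_{n+n'}(\al+\be)$.
\item[(c)] If $m=-2$ and $\be=-\al$, then
 $B_{n,n'}=8a_{n+n'}(\al)+4n\delta_{n,-n'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrix entries of
\[
 N(u,v)=H_+(\al,u)H_+(\be,v)H_-(\al,-u)H_-(\be,-v)
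\]
in the basis $\sigma_\rho$ are Laurent polynomials. By \eqref{E:swap},
$B$ is the expansion of $\bigl(\frac{u-v}{u+v}\bigr)^mN(u,v)$ in
$|u|>|v|$ minus its expansion in $|u|<|v|$. Clearing the denominator
gives (a). For $m<0$ the residue theorem gives
\[
 \sum_{n'}B_{n,n'}v^{-n'}=\operatorname*{Res}_{u=v}\
 u^{n-1}\Bigl(\frac{u+v}{u-v}\Bigr)^{-m}N(u,v).
\]
In case (b) this is $2v^nN(v,v)=2v^nY(\al+\be,v)$. In case (c) we have
$N=1$ and $u\,\partial_uN=2\sum_ka_k(\al)v^{-k}$ at $u=v$. The residue is
then
\[
 \partial_u\bigl(u^{n-1}(u+v)^2N\bigr)\big|_{u=v}
 =4nv^n+8\sum_{k\in\Z}a_k(\al)v^{n-k}.\qedhere
\]
\end{proof}

As usual, the sign $(-1)^m$ is absorbed by a cocycle. Put
$a_{ij}=\ip{\g_i}{\g_j}_\xi$. Let $\ep:\Rz\times\Rz\to\{\pm1\}$ be the
bimultiplicative map with $\ep(\g_i,\g_j)=1$ for $i\le j$ and
$\ep(\g_i,\g_j)=(-1)^{a_{ij}+a_{ii}a_{jj}}$ for $i>j$. The corresponding
twisted group algebra of $\Rz/2\Rz$ has basis $e_\al$, with
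$e_\al e_\be=\ep(\al,\be)e_{\al+\be}$. Let $T$ be any irreducible module
over it; this is the space $\C[\Rz/\Phi]$ of \cite{JW}. The
\emph{twisted vertex operators} are
\[
 X_n(\al)=Y_n(\al)\otimes e_\al
 \qquad\text{on}\qquad \mathcal F=R\otimes T.
\]
If all $a_{ii}$ are even, then $e_\be e_\al=(-1)^me_\al e_\be$, and so
\begin{equation}\label{E:XX}
 [X_n(\al),X_{n'}(\be)]=\ep(\al,\be)\,B_{n,n'}\otimes e_{\al+\be}.
\end{equation}

\subsection{The twisted toroidal algebra}
For the rest of this section $\G$ is a nontrivial finite subgroup of
$SL_2(\C)$ and $\xi=2\g_0-\pi$, where $\pi$ is the character of $\C^2$.
By McKay \cite{Mc}, $(a_{ij})$ is the affine Cartan matrix of a simple
Lie algebra $\mathfrak g$ of ADE type, with $0$ as the extending vertex.

The algebra $\tor$ has generators $C$, $h_i(k)$ and $x_n(\pm\al_i)$, for
$0\le i\le r$, $k$ odd and $n\in\Z$. Here $C$ is central,
$x_n(-\al_i)=(-1)^nx_n(\al_i)$, and
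\begin{gather*}
 [h_i(k),h_j(k')]=\tfrac k2a_{ij}\delta_{k,-k'}C,\qquad
 [h_i(k),x_n(\al_j)]=a_{ij}x_{n+k}(\al_j),\\
 [x_n(\al_i),x_{n'}(-\al_i)]=8h_i(n+n')+4n\delta_{n,-n'}C,\\
 \sum_{s=0}^{|a_{ij}|}(\pm1)^s\binom{|a_{ij}|}s
 [x_{n+s}(\al_i),x_{n'-a_{ij}-s}(\al_j)]=0.
\end{gather*}
The sign is $+$ for $a_{ij}\ge0$ and $-$ otherwise, and $h_i$ vanishes
at even arguments.

\begin{theorem}\label{T:tor}
The assignment $C\mapsto1$, $h_i(k)\mapsto a_k(\g_i)$,
$x_n(\pm\al_i)\mapsto X_n(\pm\g_i)$ is a representation of $\tor$ on
$\mathcal F$.
\end{theorem}

\begin{proof}
The symmetry of the $x_n$ and the first line of relations are
\eqref{E:heis} and \eqref{E:aY}. By \eqref{E:XX} and
$\ep(\g_i,\g_i)=1$, the second and third lines are parts (c) and (a) of
Lemma~\ref{L:bracket}.
\end{proof}

\begin{remark}\label{R:misprint}
The central term of the second line is printed as $8n\delta_{n,-n'}C$ in
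\cite{JW}. This is a misprint. If the coefficient is $\kappa n$, then
bracketing the relation with $h_i(k)$ for odd $k=-n-n'$ gives
$2\kappa kC=8kC$. So $\kappa=4$ unless $C=0$.
\end{remark}

\subsection{The twisted affine algebra}
The lattice $\Lambda=\bigoplus_{i\ge1}\Z\g_i$ is the root lattice of
$\mathfrak g$. Let $\Delta$ be its set of roots and
$\mathfrak h=\C\otimes\Lambda$. The lattice presentation
\cite[Ch.~6]{FLM} is
$\mathfrak g=\mathfrak h\oplus\bigoplus_{\al\in\Delta}\C E_\al$, where
$\mathfrak h$ is abelian,
\[
 [h,E_\al]=\ip h\al_\xi E_\al,\qquad [E_\al,E_{-\al}]=\ep(\al,\al)\al,
\]
and, for $\be\neq-\al$, the bracket $[E_\al,E_\be]$ is
$\ep(\al,\be)E_{\al+\be}$ if $\al+\be\in\Delta$ and $0$ otherwise. The
invariant form extends $\ip{\ }{\ }_\xi$ and has
$(E_\al,E_{-\al})=\ep(\al,\al)$.

Let $\mathfrak g_{(n)}$ be the $(-1)^n$-eigenspace of the involution
$h\mapsto-h$, $E_\al\mapsto E_{-\al}$. Then
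$\aff=\bigoplus_n\mathfrak g_{(n)}t^n\oplus\C C$, with $C$ central and
\[
 [xt^n,yt^{n'}]=[x,y]t^{n+n'}+\tfrac n2\delta_{n,-n'}(x,y)C.
\]
It is spanned by $C$ and the elements
\[
 h(k)=ht^k\quad(k\text{ odd}),\qquad
 x_n(\al)=2\bigl(E_\al+(-1)^nE_{-\al}\bigr)t^n.
\]
The only linear relations among these are linearity in $h$ and
$x_n(-\al)=(-1)^nx_n(\al)$. We put $h(k)=0$ for even $k$.

Let $\overline T$ be an irreducible module for the algebra spanned by
the $e_\al$ with $\al\in\Lambda$. The \emph{twisted basic
representation} attached to $\overline T$ \cite[Ch.~7]{FLM} has the
space $\mathrm{Sym}\bigl(\bigoplus_{k>0}\mathfrak h(-k)\bigr)
\otimes\overline T$. On it $C=1$, the $h(k)$ act by multiplications and
derivations, and $\sum_nx_n(\al)u^{-n}$ acts as
\[
 \exp\Bigl(\sum_{k>0}\frac2k\al(-k)u^k\Bigr)
 \exp\Bigl(-\sum_{k>0}\frac2k\al(k)u^{-k}\Bigr)\otimes e_\al.
\]
We do not assume that these formulas define a representation; the next
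proof shows it. Let $\overline R$ be the quotient of $R$ by the radical
of the weighted form.

\begin{theorem}\label{T:aff}
The assignment $C\mapsto1$, $h(k)\mapsto a_k(h)$,
$x_n(\al)\mapsto X_n(\al)$ is an irreducible representation of $\aff$ on
$\overline R\otimes\overline T$. It is isomorphic to the twisted basic
representation.
\end{theorem}

\begin{proof}
The function $\xi$ vanishes exactly at the identity class $c^0$. So, by
\eqref{E:form}, the radical is the ideal generated by the elements
$\sigma_k(c^0)=\sum_i\g_i(1)\sigma_k(\g_i)$. The derivations $a_j(\al)$,
$j>0$, kill these elements, so all our operators descend to
$\overline R$. Since $\g_0(1)=1$, the algebra $\overline R$ is polynomial
on the $\sigma_k(\g_i)$ with $i\ge1$. Proposition~\ref{P:fock} now
identifies our space and operators with those just displayed.

The brackets involving $h(k)$ are respected by \eqref{E:heis} and
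\eqref{E:aY}. The definition of $\aff$ gives
\[
 [x_n(\al),x_{n'}(\be)]=\ep(\al,\be)\cdot
 \begin{cases}
  0,&\ip\al\be_\xi=0,\\
  2x_{n+n'}(\al+\be),&\ip\al\be_\xi=-1,\\
  8\al(n+n')+4n\delta_{n,-n'}C,&\be=-\al.
 \end{cases}
\]
This agrees with \eqref{E:XX} and Lemma~\ref{L:bracket}. The remaining
cases follow on replacing $\be$ by $-\be$.

The form is nondegenerate on $\mathfrak h$, so the $a_k(h)$ with $k>0$
supply all partial derivatives. A nonzero submodule therefore contains
some $1\otimes\tau\ne0$. Since
$X_0(\g_i)(1\otimes\tau)=1\otimes e_{\g_i}\tau$, it contains the space
$1\otimes\overline T$, which is killed by all positive modes. The
$a_{-k}(h)$ then generate everything.
\end{proof}

\section{The character table of $G_n$}\label{S:char}

In this section $\G$ is an arbitrary finite group and $\xi=\g_0$. We
derive Schur's identities, prove the divisibility lemma, and read off
the irreducible characters. We write $\deg f$ for the value of $f$ at
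the identity.

\subsection{Schur's $Q$-functions}
For $\g\in\G^*$ and $\nu\in\Z^l$ put
$Q_\nu(\g)=Y_{-\nu_1}(\g)\cdots Y_{-\nu_l}(\g)1$. By \eqref{E:swap}, this
is the coefficient of $u_1^{\nu_1}\cdots u_l^{\nu_l}$ in
\begin{equation}\label{E:gen}
 \prod_{i<j}\Bigl(1+2\sum_{k\ge1}(-u_j/u_i)^k\Bigr)
 \prod_i\Bigl(\sum_{n\ge0}\chi_n(\g)u_i^n\Bigr).
\end{equation}
That is the usual generating function of Schur's $Q$-functions
\cite[III.8]{M}, with $\sigma_k(\g)$ as the $k$th power sum. For families
$\la$ and $\rho$ of partitions indexed by $\G^*$ put
\[
 Q_\la=\prod_\g Q_{\la(\g)}(\g),\qquad
 q_\rho=\prod_{\g,i}\chi_{\rho_i(\g)}(\g).
\]
Operators attached to different $\g$ involve disjoint sets of variables.
So $Q_\la$ is also obtained by applying all the $Y_{-\la_i(\g)}(\g)$
to $1$.

\begin{lemma}\label{L:Q}
Let $\la,\mu\in\SP_n(\G^*)$.
\begin{enumerate}
\item[(a)] $\ip{Q_\la}{Q_\mu}=2^{l(\la)}\delta_{\la\mu}$, and the $Q_\la$
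 form a basis of $R_n$.
\item[(b)] $Q_\la=q_\la+\sum_{\rho>\la}c_{\la\rho}q_\rho$ with
 $c_{\la\rho}\in2^{l(\la)-l(\rho)}\Z$.
\item[(c)] $\deg Q_\la=2^nn!\,F(\la)>0$, where
\[
 F(\la)=\prod_{\g\in\G^*}\Biggl(
 \frac{(\deg\g)^{|\la(\g)|}}{\prod_i\la_i(\g)!}
 \prod_{i<j}\frac{\la_i(\g)-\la_j(\g)}{\la_i(\g)+\la_j(\g)}\Biggr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $j>0$ let $\psi_j=Y_{-j}(\g)$. By \eqref{E:frob}, the adjoint of
$Y(\g,u)$ is $Y(\g,-u^{-1})$, so $\psi_j^*=Y_j(-\g)$.
Lemma~\ref{L:bracket}(b) with $\al=\g$ and $\be=-\g$, together with
\eqref{E:aY}, gives
\[
 \psi_i\psi_j+\psi_j\psi_i=0,\qquad
 \psi_i^*\psi_j+\psi_j\psi_i^*=2\delta_{ij}.
\]
Since $\psi_j^*1=0$, moving the adjoints to the right gives the inner
products. The $Q_\la$ form a basis by \eqref{E:euler}.

(b) It suffices to treat one $\g$; let $\nu=\la(\g)$. A term of the first
product in \eqref{E:gen} is a choice of exponents $k_{ij}\ge0$, and its
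coefficient has a factor $2$ for each $k_{ij}>0$. It multiplies
$\prod_j\chi_{\kappa_j}(\g)$, where
\[
 \kappa_j=\nu_j+\sum_{i>j}k_{ji}-\sum_{i<j}k_{ij}
\]
must be nonnegative. If $\kappa_j=0$, then $k_{ij}>0$ for some $i<j$. So
each lost part brings its own factor $2$. The partial sums of $\kappa$
are at least those of $\nu$, with equality throughout only if all
$k_{ij}=0$. Sorting $\kappa$ into decreasing order does not lower them.

(c) We use induction on $n$, the case $n=0$ being trivial. By
\eqref{E:eval}, restriction from $G_n$ to $G_{n-1}$ is the operator
$2\sigma_1(c^0)^\perp=2\sum_\g(\deg\g)\,a_1(\g)$, where $c^0$ is the
identity class. So \eqref{E:aY} gives
\[
 \deg Q_\la=2\sum_{\g,i}\deg\g\cdot\deg Q_{\la^{\g,i}},
\]
where $\la^{\g,i}$ is $\la$ with $\la_i(\g)$ lowered by $1$. If this
creates two equal parts, both $Q$ and $F$ vanish. If it creates a final
zero, deleting the zero changes neither. It therefore suffices to show
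that $\sum_i\deg\g\cdot F(\la^{\g,i})=|\nu|\,F(\la)$ for each $\g$, where
$\nu=\la(\g)$. The numbers $t_i=\binom{\nu_i}2$ are distinct, and
\begin{align*}
 \frac{\deg\g\cdot F(\la^{\g,i})}{F(\la)}
 &=\nu_i\prod_{j\ne i}
 \frac{(\nu_i-\nu_j-1)(\nu_i+\nu_j)}{(\nu_i+\nu_j-1)(\nu_i-\nu_j)}\\
 &=\nu_i\prod_{j\ne i}\Bigl(1-\frac{\nu_j}{t_i-t_j}\Bigr).
\end{align*}
This is minus the residue at $t_i$ of
$\prod_j\bigl(1-\frac{\nu_j}{t-t_j}\bigr)$. That function is
$1-|\nu|/t+O(t^{-2})$ at infinity, so its residues sum to $-|\nu|$.
\end{proof}

\subsection{A divisibility lemma}

\begin{lemma}\label{L:div}
Let $\chi$ be the character of an irreducible spin supermodule $V$ of
$G_n$, with $\ip\chi\chi=2^\delta$. Let $\rho$ be any family of
partitions on $\G^*$ of size $n$. Then $\ip{q_\rho}\chi$ is a nonnegative
integer divisible by $2^{\lceil(l(\rho)+\delta)/2\rceil}$.
\end{lemma}

\begin{proof}
Cut $\{1,\dots,n\}$ into consecutive blocks $B_1,\dots,B_l$ whose sizes
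are the $l=l(\rho)$ parts of $\rho$. Let $G_\rho\subset G_n$ consist of
the elements whose permutation preserves each block. The graded tensor
product of the basic spin supermodules of the blocks is the
$G_\rho$-supermodule
\[
 N=U_1\otimes\dots\otimes U_n\otimes L_n,
\]
where $U_i$ affords $\g$ when $i$ lies in a block coming from
$\rho(\g)$. It induces to the character $q_\rho$. So
$\ip{q_\rho}\chi=\dim W$, where $W=\Hom_{G_\rho}(N,V)$.

Let $w_j$ act on $N$ as right multiplication by $\sum_{i\in B_j}b_i$ on
the factor $L_n$. It commutes with $G_\rho$, because permutations
preserving $B_j$ fix this sum. The $w_j$ are odd, they anticommute, and
$w_j^2=-|B_j|$. Let $P$ be the parity operator of $W$, and consider the
operators
\[
 \phi\mapsto P\phi,\qquad \phi\mapsto\phi\circ w_j\quad(1\le j\le l),
 \qquad \phi\mapsto J\circ(P\phi)\quad(\text{if }\delta=1).
\]
These $l+\delta+1$ operators on $W$ anticommute in pairs and have nonzero
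scalar squares. Put $s=\lceil(l+\delta)/2\rceil$, so that
$2s\le l+\delta+1$. Any $2s$ of the operators make $W$ a module over a
Clifford algebra on $2s$ generators, which is a matrix algebra of size
$2^s$. Hence $2^s$ divides $\dim W$.
\end{proof}

In particular the multiplicity $2^{-\delta}\ip{q_\rho}\chi$ is always
divisible by $2^{\lfloor l(\rho)/2\rfloor}$. So the \emph{reduced}
induced character $\hat q_\rho=2^{-\lfloor l(\rho)/2\rfloor}q_\rho$ is
the character of a supermodule.

\subsection{The irreducible characters}
To write character values as matrix coefficients, put
\[
 X_\la=\prod_{i=0}^r
 \bigl(X_{-\la_1(\g_i)}(\g_i)X_{-\la_2(\g_i)}(\g_i)\cdots\bigr),\qquad
 [\la]=\sum_il(\la(\g_i))\g_i.
\]
Fix a nonzero $\tau\in T$, identify $R$ with $R\otimes\tau$, and put
$e^{-[\la]}=1\otimes e_{[\la]}^{-1}\tau$. Since $\ep(\g_i,\g_j)=1$ for
$i\le j$, we have $X_\la e^{-[\la]}=Q_\la$. For $\mu\in\OP_n(\G_*)$ put
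$a'_{-\mu}=\sigma_{\bar\mu}$. This is the product of the elements
$\sum_\g\g(c)a_{-k}(\g)$ over all $c$ and all parts $k$ of $\mu(c)$.

\begin{theorem}\label{T:main}
The characters of the irreducible spin supermodules of $G_n$ are exactly
the pairwise distinct functions
\[
 \chi_\la=2^{-\lfloor l(\la)/2\rfloor}Q_\la,\qquad\la\in\SP_n(\G^*).
\]
The type of $\chi_\la$ is $M$ if $l(\la)$ is even and $Q$ if $l(\la)$ is
odd. For $\mu\in\OP_n(\G_*)$, and with $F$ as in Lemma~\ref{L:Q},
\begin{gather}
 \chi_\la\in\hat q_\la+\sum_{\rho>\la}\Z\,\hat q_\rho,\label{E:tri}\\
 \chi_\la(\mu)=2^{l(\mu)-\lfloor l(\la)/2\rfloor}
 \ip{X_\la e^{-[\la]}}{a'_{-\mu}},\label{E:table}\\
 \deg\chi_\la=2^{n-\lfloor l(\la)/2\rfloor}\,n!\,F(\la).\label{E:deg}
\end{gather}
\end{theorem}

\begin{proof}
Let $\chi$ be the character of an irreducible spin supermodule, with
$\ip\chi\chi=2^\delta$, and put $l=l(\la)$. For $l(\rho)\le l$ we have
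\[
 l-l(\rho)+\lceil(l(\rho)+\delta)/2\rceil\ge\lceil(l+\delta)/2\rceil.
\]
So Lemmas~\ref{L:Q}(b) and \ref{L:div} show that $\ip{Q_\la}\chi$ is
divisible by $2^{\lceil(l+\delta)/2\rceil}$. Suppose it is not zero. The
form is positive definite on the real span of the characters, so the
Cauchy--Schwarz inequality and Lemma~\ref{L:Q}(a) give
\[
 2^{\lceil(l+\delta)/2\rceil}\le|\ip{Q_\la}\chi|\le2^{(l+\delta)/2}.
\]
Equality must hold throughout. Hence $\delta\equiv l\pmod2$ and
$\chi=\pm2^{(\delta-l)/2}Q_\la=\pm\chi_\la$. The sign is $+$ because
$\deg Q_\la>0$.

Every $\chi$ pairs nontrivially with some $Q_\la$, since the $Q_\la$ form
a basis. Every $Q_\la$ pairs nontrivially with some $\chi$, since it is a
nonzero integer combination of characters of supermodules. This proves
the classification and determines the types.

Formula \eqref{E:tri} follows from Lemma~\ref{L:Q}(b), because
$l-l(\rho)\ge\lfloor l/2\rfloor-\lfloor l(\rho)/2\rfloor$. Formula
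\eqref{E:table} is \eqref{E:eval}, and \eqref{E:deg} is
Lemma~\ref{L:Q}(c).
\end{proof}

\begin{remark}\label{R:reading}
In \cite[Theorem 5.2]{JW} the brackets around $l(\la)/2$ stand for the
integer part. The induced characters there must be read as the reduced
ones $\hat q_\rho$, in which a tensor product of two factors of type $Q$
is halved. The further terms must be read as dominating $\la$. Both
readings are forced already for $\G=1$, where
$\chi_{(2,1)}=\frac12q_{(2,1)}-q_{(3)}$ and $q_{(1,1,1)}=2q_{(2,1)}$. The
bar in $a'_{-\mu}=\sigma_{\bar\mu}$ is the one in the characteristic map
of \cite{JW}; omitting it would replace each $\g$ by its dual.
\end{remark}

\subsection{The split classes}
Nothing above depends on the following result,
\cite[Theorem 1.2]{JW}, which we can now deduce. A class of
$G_n/\langle z\rangle$ is \emph{split} if a lift $x$ of one of its
elements is not conjugate to $zx$. Its type is a pair $(\rho^+,\rho^-)$
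of families on $\G_*$, recording the even and the odd factors $x_j$.

\begin{corollary}
The split classes are those of type $(\rho,\emptyset)$ with
$\rho\in\OP_n(\G_*)$, and those of type $(\emptyset,\rho)$ with
$\rho\in\SP_n(\G_*)$ and $l(\rho)$ odd.
\end{corollary}

\begin{proof}
The even classes are settled by Lemma~\ref{L:even} and
$D_\rho\ne zD_\rho$. Let $x=x_1\cdots x_l$ be odd. Suppose one factor is
even, with support $B$. We may take it in $\G_n$. Conjugation by $b_B$
multiplies it by $z^{|B|-1}$ and the product of the others by $z^{|B|}$,
so it sends $x$ to $zx$. Suppose next that two odd factors have the same
length and conjugate cycle products. We may choose $x$ so that an
involution in $S_n$ interchanges them and fixes the other factors. This
also sends $x$ to $zx$. So every odd split class is on the list.

The number of odd split classes is the dimension of the space of class
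functions that satisfy $f(zx)=-f(x)$ and vanish on even elements. Each
irreducible $V$ of type $Q$ gives such a function,
$x\mapsto\operatorname{tr}_V(Jx)$. It is the difference of the characters
of the two eigenspaces of $J$, which are inequivalent irreducible modules
because $\ip\chi\chi=2$. These functions are therefore nonzero and
mutually orthogonal. By Theorem~\ref{T:main} and $|\G^*|=|\G_*|$, there
are as many of them as there are odd classes on the list. Hence all of
those classes split.
\end{proof}

\begin{thebibliography}{FJW2}

\bibitem[FJW1]{FJW1} I.~Frenkel, N.~Jing and W.~Wang,
\emph{Vertex representations via finite groups and the McKay
correspondence}, Internat. Math. Res. Notices (2000), no.~4, 195--222.

\bibitem[FJW2]{FJW2} I.~Frenkel, N.~Jing and W.~Wang,
\emph{Twisted vertex representations via spin groups and the McKay
correspondence}, Duke Math. J. \textbf{111} (2002), 51--96.

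\bibitem[FLM]{FLM} I.~Frenkel, J.~Lepowsky and A.~Meurman,
\emph{Vertex operator algebras and the Monster}, Academic Press, 1988.

\bibitem[HH]{HH} P.~Hoffman and J.~Humphreys,
\emph{Projective representations of the symmetric groups},
Oxford University Press, 1992.

\bibitem[HJ]{HJ} X.~Hu and N.~Jing,
\emph{Spin characters of hyperoctahedral wreath products},
arXiv:1503.02227.

\bibitem[J]{J} N.~Jing,
\emph{Vertex operators, symmetric functions, and the spin group
$\Gamma_n$}, J. Algebra \textbf{138} (1991), 340--398.

\bibitem[JW]{JW} N.~Jing and W.~Wang,
\emph{Twisted vertex representations and spin characters},
Math. Z. \textbf{239} (2002), 715--746. Statements are cited from
arXiv:math/0104127.

\bibitem[Jo]{Jo} T.~J\'ozefiak,
\emph{A class of projective representations of hyperoctahedral groups
and Schur $Q$-functions}, Topics in Algebra, Banach Center Publ.
\textbf{26}, Part 2 (1990), 317--326.

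\bibitem[KR]{KR} R.~Kundu and P.~Ray,
\emph{A Morris recursion rule for values of the spin characters of
wreath products}, arXiv:2610.06558.

\bibitem[LW]{LW} J.~Lepowsky and R.~Wilson,
\emph{Construction of the affine Lie algebra $A_1^{(1)}$},
Comm. Math. Phys. \textbf{62} (1978), 43--53.

\bibitem[M]{M} I.~G.~Macdonald,
\emph{Symmetric functions and Hall polynomials}, 2nd ed.,
Oxford University Press, 1995.

\bibitem[Mc]{Mc} J.~McKay,
\emph{Graphs, singularities, and finite groups},
Proc. Sympos. Pure Math. \textbf{37} (1980), 183--186.

\bibitem[R]{R} E.~W.~Read,
\emph{The $\alpha$-regular classes of the generalized symmetric group},
Glasgow Math. J. \textbf{17} (1976), 144--150.

\bibitem[Sc]{Sc} I.~Schur,
\emph{\"Uber die Darstellung der symmetrischen und der alternierenden
Gruppe durch gebrochene lineare Substitutionen},
J. Reine Angew. Math. \textbf{139} (1911), 155--250.

\bibitem[Sg]{Sg} A.~N.~Sergeev,
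\emph{The tensor algebra of the identity representation as a module over
the Lie superalgebras $\mathfrak{gl}(n,m)$ and $Q(n)$},
Math. USSR Sbornik \textbf{51} (1985), 419--427.

\bibitem[WW]{WW} J.~Wan and W.~Wang,
\emph{Lectures on spin representation theory of symmetric groups},
Bull. Inst. Math. Acad. Sin. (N.S.) \textbf{7} (2012), 91--164.

\bibitem[W]{W} W.~Wang,
\emph{Equivariant $K$-theory, wreath products, and Heisenberg algebra},
Duke Math. J. \textbf{103} (2000), 1--23.

\end{thebibliography}

\end{document}
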